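\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Pic}{Pic}
\def\cS{{\mathcal S}}
\def\cO{{\mathcal O}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cF{{\mathcal F}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\tX{{\tilde X}}
\def\tC{{\tilde C}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[A short proof of the delta invariant formulae]
{A short proof of the delta invariant formulae for $\mathbb{Q}$-Cartier curve germs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baja, L\'aszl\'o and N\'emethi expressed the delta invariant of a $\QQ$-Cartier curve on a normal surface singularity with rational homology sphere link in two ways, in terms of equivariant geometric genera. We prove both formulae without vanishing theorems of Grauert--Riemenschneider type and without computation sequences. The first formula compares two points where one function attains its minimum. The second follows from an inequality between two such minima, whose roles can be exchanged. We also derive the genus formula for representable numerical semigroups.
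\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
The delta invariant of a reduced Cartier divisor on a normal surface singularity $(X,o)$ can be read from an embedded resolution graph. For a Weil divisor a correction is needed, and Blache \cite{Blache} identified it with the local term of the Riemann--Roch formula on projective normal surfaces. For rational $(X,o)$ it was computed topologically by Cogolludo-Agust\'in, L\'aszl\'o, Mart\'in-Morales and N\'emethi \cite{delta1,delta2}; see also the earlier work of Giraud \cite{Giraud}.

Baja, L\'aszl\'o and N\'emethi \cite[Thm.~3.1]{BLN} treated $\QQ$-Cartier curves on any germ whose link is a rational homology sphere ($\QQ HS^3$). They obtained two formulae, the second one for $\QQ$-Gorenstein germs. Applied to a generic orbit of a weighted homogeneous germ, the second formula gives the genus of the representable numerical semigroups of \cite{LN}. It has since been used for proportionally modular semigroups \cite{BLN2}.

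In \cite{BLN} the first formula is deduced from \cite[Thm.~1.3]{delta1} and the generalized Laufer algorithm. The second needs a duality for the equivariant geometric genera. This rests on a vanishing theorem \cite[Prop.~3.3]{BLN}, which in turn is proved from the generalized Grauert--Riemenschneider theorem by an induction along a computation sequence and a diagram chase. The purpose of this note is to show that the algorithm and both vanishing theorems can be dropped, with no other theorem taking their place.

\subsection{}
Section \ref{s:delta} contains the proof of the two formulae (Theorem \ref{thm:delta}). For a line bundle $\cL$ on a resolution we minimize $\chi(-c_1\cL)-h^1(\cL)$ over the twists of $\cL$ by exceptional cycles. The first formula says that two particular twists both attain the minimum (Lemma \ref{lem:min}). The second says that the minimum does not change under $\cL\mapsto\Omega^2\otimes\cL^{-1}$ (Proposition \ref{prop:dual}). Since this map is an involution, \emph{an inequality suffices}. Where \cite{BLN} needs a restriction map on $H^1$ to be bijective, we only need it to be surjective, and that is automatic. In Section \ref{s:orb} we deduce the genus formula. The standard facts that we use are listed in Section \ref{s:prel} and in \ref{ss:wh}.

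Several ingredients come from earlier work. The two steps in the proof of Lemma \ref{lem:min} are familiar from the theory of divisorial filtrations, see \cite{NemPS} and \cite[\S2]{delta1}, and they are closely related to the local Riemann--Roch theorems of \cite{Kato,Giraud,Wahl}. Identity (\ref{eq:curve}), reproved below, is \cite[Thm.~1.3(2)]{delta1}. As a statement, Proposition \ref{prop:dual} is a form of the symmetry of Blache's correction term, cf.\ \cite[Thm.~1.4]{delta1}; we use neither that result nor a projective model. Serre duality on a large cycle is also used in \cite[Prop.~3.4]{BLN}. What is added here is the argument by minimality and symmetry that replaces the vanishing theorems.

\section{Preliminaries}\label{s:prel}

\subsection{Cycles and the Riemann--Roch function}
Let $\pi:\tX\to X$ be a good resolution of a complex normal surface singularity $(X,o)$, with exceptional curve $E=\bigcup_vE_v$. The lattice $L=\bigoplus_v\ZZ E_v$ carries the negative definite intersection form. Put
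$$L'=\{l'\in L\otimes\QQ : (l',L)\subset\ZZ\},\qquad H=L'/L,$$
and write $[l']\in H$ for the class of $l'$. Cycles are ordered coefficientwise. A cycle $l'$ is \emph{anti-nef} if $(l',E_v)\le0$ for all $v$. By negative definiteness, \emph{anti-nef cycles are effective}. For $h\in H$, let $r_h$ be the representative of $h$ with all coefficients in $[0,1)$, and let $s_h$ be its smallest anti-nef representative. The cycle $s_h$ occurs in the statement of the theorem, but we only use that $[s_h]=h$.

The Chern class $c_1\cL\in L'$ of a line bundle is defined by $(c_1\cL,E_v)=\deg\cL|_{E_v}$. Set $Z_K=-c_1\Omega^2_\tX$, and for $l'\in L'$ and $l\in L$ set
$$\chi(l')=(Z_K-l',l')/2,\qquad \chi_h(l)=\chi(s_h+l)-\chi(s_h).$$
Note that $\chi(Z_K-l')=\chi(l')$.

\subsection{Cohomology of line bundles}\label{ss:coh}
We regard $\tX$ as a germ along $E$, so that $H^i(\cF)=(R^i\pi_*\cF)_o$ for a coherent sheaf $\cF$. The space $H^1(\cF)$ is finite dimensional and can be computed over any small Stein representative of $X$. The geometric genus is $p_g(X,o)=h^1(\cO_\tX)$. Since the fibres of $\pi$ have dimension at most one, $H^2(\cF)=0$.

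Let $\cL$ be a line bundle, $x=-c_1\cL$ and $l\in L_{>0}$. We use the following textbook facts, see \cite[Ch.~I--II]{BHPV} or \cite{nbook}.
\begin{itemize}
\item[(R)] \emph{Restriction.} The map $H^1(\cL)\to H^1(\cL|_l)$ is surjective, because $H^2=0$. It is bijective for $l\gg0$, by the theorem on formal functions.
\item[(RR)] \emph{Riemann--Roch on the curve $l$.} $h^0(\cL|_l)-h^1(\cL|_l)=\chi(x+l)-\chi(x)$.
\item[(SD)] \emph{Serre duality on the curve $l$.} $h^0(\cL|_l)=h^1\big((\Omega^2_\tX\otimes\cL^{-1})(l)|_l\big)$.
\end{itemize}

\subsection{Natural line bundles and the equivariant geometric genus}\label{ss:nat}
Suppose that the link is a $\QQ HS^3$. The exponential sequence then reads $0\to H^1(\cO_\tX)\to\Pic(\tX)\to L'\to0$. Hence $\Pic(\tX)$ is torsion free, and for each $l'\in L'$ there is a unique line bundle $\cO_\tX(l')$ whose $n$-th power is $\cO_\tX(nl')$ for some $n>0$ with $nl'\in L$. This \emph{natural line bundle} has Chern class $l'$ and depends additively on $l'$. The \emph{equivariant geometric genera} are
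$$p_g(X,o)_h=h^1(\cO_\tX(-r_h)),\qquad h\in H.$$

The germ is \emph{$\QQ$-Gorenstein} if its canonical divisor is $\QQ$-Cartier. In that case a power of $\Omega^2_\tX$ is the line bundle of an exceptional cycle, so $\Omega^2_\tX\simeq\cO_\tX(-Z_K)$.

\section{The delta invariant of a $\QQ$-Cartier curve}\label{s:delta}

\subsection{}\label{ss:curve}
Let $(C,o)\subset(X,o)$ be a reduced curve, and let $\pi$ be a good embedded resolution of the pair. The strict transform $\tC$ is the normalization of $C$, so $\delta(C,o)=\dim H^0(\cO_\tC)/\cO_{C,o}$. Put $l'_C=c_1\cO_\tX(-\tC)$ and $h_C=[l'_C]$. Thus $\tC+l'_C$ is the numerically trivial total transform of $C$. The cycle $l'_C$ is anti-nef, hence $l'_C\geq0$.

If $nC$ is the divisor of a function $f$, then $n\tC+nl'_C$ is the divisor of $f\circ\pi$. Therefore $\cO_\tX(-\tC)\simeq\cO_\tX(l'_C)$ whenever $C$ is $\QQ$-Cartier and the link is a $\QQ HS^3$.

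\subsection{The two formulae}

\begin{thm}[{\cite[Thm.~3.1]{BLN}}]\label{thm:delta}
Suppose that the link of $(X,o)$ is a $\QQ HS^3$ and that the reduced curve $(C,o)$ is $\QQ$-Cartier.

(a) One has
\begin{equation}\label{eq:delta1}
\delta(C,o)=\chi(-l'_C)-\chi(r_{-h_C})+p_g(X,o)_{-h_C}-p_g(X,o).
\end{equation}

(b) If $(X,o)$ is also $\QQ$-Gorenstein, then, with $k=[Z_K]+h_C$,
\begin{equation}\label{eq:delta2}
\delta(C,o)=\chi_k(Z_K+l'_C-s_k)+\chi(s_k)-\chi(r_k)+p_g(X,o)_k-p_g(X,o).
\end{equation}
\end{thm}

For any line bundle $\cL$ on $\tX$ define
$$a(\cL)=\chi(-c_1\cL)-h^1(\cL),\qquad a_{\min}(\cL)=\inf_{l\in L}a(\cL(l)).$$

\begin{lemma}\label{lem:min}
If all coefficients of $-c_1\cL$ are smaller than $1$, then $a_{\min}(\cL)=a(\cL)$.
\end{lemma}

\begin{proof}
For any line bundle $\cM$ and $l\in L_{>0}$, the cohomology sequence of $0\to\cM(-l)\to\cM\to\cM|_l\to0$ and (RR) give
\begin{equation}\label{eq:mono}
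a(\cM(-l))-a(\cM)=\dim H^0(\cM)/H^0(\cM(-l))\ \geq\ 0.
\end{equation}
So $l\mapsto a(\cL(l))$ is non-increasing, and the infimum may be taken over $l\geq0$. By (\ref{eq:mono}) again, it suffices to show that $H^0(\cL(l))=H^0(\cL)$ for $l\geq 0$.

A nonzero section of $\cL(l)$ is a meromorphic section of $\cL$ with divisor $z+D$, where $z\in L$ and $D$ is effective without exceptional components. Then $(z-c_1\cL,E_v)=-(D,E_v)\le0$ for all $v$. Thus $z-c_1\cL$ is anti-nef, and so $z\geq c_1\cL$. The coefficients of $z$ are therefore integers greater than $-1$, and the section is holomorphic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:delta}(a)]
The sequence $0\to\cO_\tX(-\tC)\to\cO_\tX\to\cO_\tC\to0$ gives the exact sequence
$$\cO_{X,o}\to H^0(\cO_\tC)\to H^1(\cO_\tX(-\tC))\to H^1(\cO_\tX)\to0,$$
in which the first map has image $\cO_{C,o}$. Hence
\begin{equation}\label{eq:curve}
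h^1(\cO_\tX(-\tC))=\delta(C,o)+p_g(X,o).
\end{equation}
The bundles $\cO_\tX(-\tC)\simeq\cO_\tX(l'_C)$ and $\cO_\tX(-r_{-h_C})$ differ by the integral cycle $l'_C+r_{-h_C}$, so they have the same $a_{\min}$. Lemma \ref{lem:min} applies to both, since $-l'_C\le0$ and $r_{-h_C}$ has coefficients in $[0,1)$. So they have the same $a$, that is,
\[
\chi(-l'_C)-\delta(C,o)-p_g(X,o)=\chi(r_{-h_C})-p_g(X,o)_{-h_C}.\qedhere
\]
\end{proof}

Part (b) will follow from the next symmetry.

\begin{prop}\label{prop:dual}
For every line bundle $\cL$ one has $a_{\min}(\cL)=a_{\min}(\Omega^2_\tX\otimes\cL^{-1})$.
\end{prop}

\begin{proof}
Put $x=-c_1\cL$. By (R) choose $l\in L_{>0}$ with $h^1(\cL)=h^1(\cL|_l)$. Let $\cM=(\Omega^2_\tX\otimes\cL^{-1})(l)$, so that $-c_1\cM=Z_K-x-l$. Then
\begin{align*}
a(\cL)&=\chi(x)-h^1(\cL|_l)\\
&=\chi(x+l)-h^0(\cL|_l)&&\text{by (RR)}\\
&=\chi(Z_K-x-l)-h^1(\cM|_l)&&\text{by (SD)}\\
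&\geq a(\cM)&&\text{as $H^1(\cM)\to H^1(\cM|_l)$ is onto.}
\end{align*}
Hence $a(\cL)\geq a_{\min}(\Omega^2_\tX\otimes\cL^{-1})$. Twisting $\cL$ by an element of $L$ does not change the right hand side, so $a_{\min}(\cL)\geq a_{\min}(\Omega^2_\tX\otimes\cL^{-1})$. Replacing $\cL$ by $\Omega^2_\tX\otimes\cL^{-1}$ gives the opposite inequality.
\end{proof}

\begin{cor}[{\cite[Cor.~3.5]{BLN}}]\label{cor:dual}
If $(X,o)$ is $\QQ$-Gorenstein and its link is a $\QQ HS^3$, then for all $h\in H$
$$\chi(r_h)-p_g(X,o)_h=\chi(r_{[Z_K]-h})-p_g(X,o)_{[Z_K]-h}.$$
\end{cor}

\begin{proof}
Take $\cL=\cO_\tX(-r_h)$. Then $\Omega^2_\tX\otimes\cL^{-1}\simeq\cO_\tX(r_h-Z_K)$ differs from $\cO_\tX(-r_{[Z_K]-h})$ by an integral cycle. By Lemma \ref{lem:min}, the two sides are the two minima of Proposition \ref{prop:dual}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:delta}(b)]
Insert Corollary \ref{cor:dual} for $h=-h_C$ into (\ref{eq:delta1}), and use
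\[
\chi(-l'_C)=\chi(Z_K+l'_C)=\chi_k(Z_K+l'_C-s_k)+\chi(s_k).\qedhere
\]
\end{proof}

\begin{rem}
(1) Lemma \ref{lem:min}, identity (\ref{eq:curve}) and Proposition \ref{prop:dual} use none of the hypotheses of the theorem. For every reduced curve on every normal surface singularity they give
$$\chi(-l'_C)-\delta(C,o)-p_g(X,o)=a_{\min}(\cO_\tX(-\tC))=a_{\min}(\Omega^2_\tX(\tC)).$$
Up to the constant $p_g(X,o)$, this is Blache's correction term of $C$.

(2) By Lemma \ref{lem:min}, these two minima are attained at the twists with $-c_1=r_{-h_C}$ and $-c_1=r_k$ respectively. So (\ref{eq:delta1}) and (\ref{eq:delta2}) hold in this generality once $p_g(X,o)_{-h_C}$ and $p_g(X,o)_k$ are replaced by
$$h^1\big(\cO_\tX(-\tC-\lceil l'_C\rceil)\big)\quad\text{and}\quad h^1\big(\Omega^2_\tX(\tC+\lfloor Z_K+l'_C\rfloor)\big).$$
The hypotheses of the theorem serve only to make these two line bundles natural.
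\end{rem}

\subsection{Example}
Let $X$ be the cone over the rational normal curve of degree $n$, and let $C$ be the union of $m$ of its rulings, $2\le m\le n$. Here $E^2=-n$, $Z_K=\frac{n-2}{n}E$, $l'_C=\frac mnE$ and $\chi(\frac jnE)=j(j+2-n)/(2n)$. All equivariant geometric genera vanish. The cycles $r_{-h_C}=\frac{n-m}{n}E$ and $r_k=\frac{m-2}{n}E$ have the same $\chi$, as Corollary \ref{cor:dual} predicts. Both formulae give
$$\delta(C,o)=\frac{m(m+n-2)}{2n}-\frac{(m-2)(m-n)}{2n}=m-1,$$
which is the delta invariant of $m$ linearly independent lines.

\section{Generic orbits and representable semigroups}\label{s:orb}

\subsection{Preliminaries on weighted homogeneous germs}\label{ss:wh}
Let $X$ be a normal affine surface with a good effective $\CC^*$-action, vertex $o$ and coordinate ring $R=\bigoplus_{\ell\ge0}R_\ell$. Assume that the link is a $\QQ HS^3$. We recall the classical description of $X$ from \cite{OW,Pinkham}.

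The canonical equivariant resolution has a star-shaped graph $\Gamma$ with Seifert invariants $(-b_0;(\alpha_i,\omega_i)_{i=1}^d)$. Its central curve is $E_0=(X\setminus o)/\CC^*\simeq\PP^1$, and the legs are attached at points $P_1,\dots,P_d\in E_0$. Let $C_P$ be the closure of the orbit $P\in E_0$. We call $P$ \emph{generic} if it is none of the $P_i$. Over the generic points the resolution is a line bundle with zero section $E_0$ and fibres $\tC_P$. In particular, for generic $P$ the cycle $l'_{C_P}$ is the cycle $E_0^*$ defined by $(E_0^*,E_0)=-1$ and $(E_0^*,E_v)=0$ for $v\neq0$.

By \cite{Pinkham} there is an isomorphism $f\mapsto\sigma_f$ from $R_\ell$ onto $H^0(\PP^1,\cO(N(\ell)))$, where $N(\ell)=b_0\ell-\sum_i\lceil\ell\omega_i/\alpha_i\rceil$. In local trivializations near a generic point, with base coordinate $u$ and fibre coordinate $t$, it is given by $f\circ\pi=\sigma_f(u)\,t^\ell$. The numerical semigroups of the form
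$$\cS_\Gamma=\{\ell\geq0:R_\ell\ne0\}=\{\ell\geq0:N(\ell)\geq0\}$$
are called \emph{representable}.

The next fact is well known. We include a proof for completeness.

\begin{lemma}\label{lem:wh}
Every $C_P$ is $\QQ$-Cartier, and $X$ is $\QQ$-Gorenstein.
\end{lemma}

\begin{proof}
For $P\neq P'$ let $\varphi$ be the pull-back to $X$ of a rational function on $\PP^1$ with divisor $P-P'$. Its divisor is $mC_P-m'C_{P'}$ with $m,m'>0$. So the classes of the curves $C_P$ in $\mathrm{Cl}(X)\otimes\QQ$ are positive multiples of each other. The divisor of a nonzero homogeneous $f\in R$ of positive degree is a nonempty sum of such curves, hence all these classes vanish. Finally, $d\varphi\wedge df$ is a nonzero homogeneous rational $2$-form. Its divisor is $\CC^*$-invariant, so it is a combination of the $C_P$.
\end{proof}

\subsection{The semigroup of a generic orbit}

\begin{thm}[{\cite[Thm.~4.1]{BLN}}]\label{thm:orb}
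For every generic $P$, the value semigroup of $(C_P,o)$ is $\cS_\Gamma$.
\end{thm}

\begin{proof}
The fibre coordinate $t$ is a parameter on the normalization $\tC_P$. A germ $f\in\cO_{X,o}$ with homogeneous components $f_\ell$ restricts there to $\sum_\ell\sigma_{f_\ell}(P)\,t^\ell$. So $\ell\geq0$ is a value if and only if some section of $\cO(N(\ell))$ is nonzero at $P$. On $\PP^1$ this means $N(\ell)\geq0$.
\end{proof}

\subsection{The genus formula}
The genus $g(\cS)$ of a numerical semigroup $\cS$ is the cardinality of $\ZZ_{\geq0}\setminus\cS$.

\begin{cor}[{\cite[\S4]{BLN}}]
With $k=[Z_K+E_0^*]$ one has
$$g(\cS_\Gamma)=\chi_k(Z_K+E_0^*-s_k)+\chi(s_k)-\chi(r_k)+p_g(X,o)_k-p_g(X,o).$$
\end{cor}

\begin{proof}
The delta invariant of an irreducible curve germ is the genus of its value semigroup. So $g(\cS_\Gamma)=\delta(C_P,o)$ for generic $P$, by Theorem \ref{thm:orb}. By Lemma \ref{lem:wh}, formula (\ref{eq:delta2}) applies to $C_P$, with $l'_{C_P}=E_0^*$.
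\end{proof}

\end{document}
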